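\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tf}[1]{_H^{(#1)}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal containers and Cohn localization]
{Universal containers of injectivity theorems and Cohn localization}
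\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Cha proved that an injectivity theorem for homologically 2-connected
  homomorphisms has a universal extension to an isomorphism theorem,
  provided that it commutes with limits.  We show that this hypothesis
  can be removed, although his formula for the extension can then
  fail.  We classify the injectivity theorems for quotient groups by
  characteristic subgroups of algebraic closures.  For the theorem of
  Cochran and Harvey, we compute the universal extension at every
  stage of the torsion-free derived series, using an iterated Magnus
  construction over Cohn localizations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a subring $R$ of $\Q$.  Homology cobordisms of manifolds and
concordances of links give rise to homomorphisms of fundamental groups
which are \emph{2-connected on $R$-homology}, meaning bijective on
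$H_1(-;R)$ and surjective on $H_2(-;R)$.  Many invariants in these
subjects come from constructions on groups which such a homomorphism
cannot change very much.  We write $\Omega^R$ for the class of these
homomorphisms with finitely generated source and finitely presented
target.

There are two model results.  Stallings showed that for $R=\Z$ the
lower central quotients are preserved~\cite{St}.  Cochran and Harvey
showed that a member $\pi\to G$ of $\Omega^\Q$ induces injections
$\pi/\pi\tf n\to G/G\tf n$ for $n\le\omega$, where $G\tf n$ is Harvey's
torsion-free derived series~\cite{CH1,Ha}.  These injections are
usually not surjective.

Cha studied the passage from the second kind of result to the
first~\cite{Cha}.  In his terminology an \emph{I-functor} $\HH$ turns
the members of $\Omega^R$ into injections, and a \emph{container} of
$\HH$ is a larger I-functor which turns them into isomorphisms.  His
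main theorem says that if $\HH$ commutes with limits, then it has a
universal container, namely $G\mapsto\HH(\hat G)$.  Here $\hat G$ is
the \emph{$R$-closure} of $G$, an algebraic closure modelled on that of
Levine~\cite{Le1}.  When $G$ is finitely presented, $\hat G$ is the
limit of a sequence $G=P_0\to P_1\to\cdots$ in $\Omega^R$, which we
call a \emph{closure sequence}.

This raises two questions.  Is the hypothesis on limits necessary?
And what is the universal container in the motivating case
$\HH_n(G)=G/G\tf n$?  For $n\le1$ Cha identified it with a container
$\tilde G_n$ built in~\cite{CH1}, and for $n\ge2$ he showed that the
two differ on nonabelian free groups.  Further injectivity theorems
have been found since~\cite{CH2,CH3,CO1}, but to our knowledge neither
question has been answered.  We answer both.

\begin{theorem}\label{thm:intro-existence}
  Every I-functor $\HH$ has a universal container $\hat\HH$.  For a
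  finitely presented group $G$ and any closure sequence $\{P_k\}$ of
  $G$, we have $\hat\HH(G)=\varinjlim\HH(P_k)$.
\end{theorem}

The limit cannot be moved inside $\HH$ in general.  For the completion
$\HH(G)=\varprojlim G/G\tf n$, the functor $G\mapsto\HH(\hat G)$ is a
container which is not universal (Theorem~\ref{thm:failure}).  So
Theorem~\ref{thm:intro-existence} covers natural examples which the
earlier theorem does not.

Characteristic subgroups of closures give injectivity theorems; for
the derived series this is observed in~\cite{CH3,CO1}.  We prove the
converse.  Every I-functor whose values are quotient groups arises
from characteristic subgroups of closures, and its universal container
is the corresponding quotient of $\hat G$
(Theorem~\ref{thm:classification}).

To answer the second question we use the Cohn localization
$\Lambda\Gamma$ of a group ring $\Z\Gamma$, in which the matrices with
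augmentation invertible over $R$ become invertible.  When $\Gamma$ is
poly-torsion-free-abelian (PTFA), $\Lambda\Gamma$ maps to the skew
field of fractions $\KK\Gamma$.

\begin{theorem}\label{thm:intro-computation}
  For any group $G$, the groups $\Gamma_n=\hat G/\hat G\tf n$, which
  form the universal container of $\HH_n$, are obtained from $G$ by an
  explicit recursion which makes no reference to $\hat G$.  In
  particular there are exact sequences
  \[
  1\to\im\{H_1(G;\Lambda\Gamma_n)\to H_1(G;\KK\Gamma_n)\}
  \to\Gamma_{n+1}\to\Gamma_n\to1 .
  \]
\end{theorem}

The recursion is given in Theorem~\ref{thm:computation}, together with
the case $n=\omega$.  That Cohn localization should play such a role
was suggested in \cite[Remark~5.22]{CH1} and \cite[Remark~3.8]{Cha},
and Cha and Orr used it to define a series with an injectivity
theorem~\cite{CO1}.  The new point is a surjectivity statement: the
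closure realizes every element of $H_1(G;\Lambda\Gamma_n)$.  This needs
no flatness of $\Lambda\Gamma_n$.  Closures of metabelian groups were
studied by commutative localization in~\cite{Le2,BMO}.

We draw two consequences.  For $R=\Q$, $G$ finitely presented and
$n\ge2$, the group $\tilde G_n$ agrees with the universal container
exactly when the Alexander module of $G$ has rank zero
(Theorem~\ref{thm:comparison}).  Also, the universal container inverts
many homomorphisms outside $\Omega^R$, and we characterize them, among
those surjective on $H_1(-;R)$, by Harvey's rank invariants
(Theorem~\ref{thm:rank}).

At the first infinite ordinal the answer is related to the rational
lower central series $G^\Q_q$ and its intersection $G^\Q_\omega$.

\begin{theorem}\label{thm:intro-omega}
  If $G$ is finitely generated, then $G^\Q_\omega\subset G\tf\omega$,
  with equality when $H_2(G;\Q)=0$.  If $G$ is finitely presented and
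  $H_2(G;\Q)=0$, then $\hat\HH_\omega(G)=\hat G/\hat G^\Q_\omega$.
\end{theorem}

Thus, for a free group $F$ of finite rank, $\hat\HH_\omega(F)$ is the
whole closure if and only if $\hat F$ is residually torsion-free
nilpotent.  This is a version of a problem going back to
Levine~\cite{Le1}, and we do not settle it.

In Section~\ref{sec:containers} we construct universal containers and
prove the classification.  Section~\ref{sec:derived} treats the
torsion-free derived series, relying on a theorem about closures and
Cohn localization whose proof occupies Section~\ref{sec:cohn}.
Theorem~\ref{thm:intro-omega} is proved in Section~\ref{sec:omega}.

\section{I-functors and universal containers}\label{sec:containers}

We first recall the definitions of~\cite{Cha}.  Let $\WW$ be the
category whose objects are all groups and whose morphisms are the
isomorphisms and the members of $\Omega^R$.  Let $\GG^R$ be its full
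subcategory of finitely presented groups.

\begin{definition}
  An \emph{I-functor} is a functor $\HH$ from $\WW$ to groups which
  sends every morphism to an injection, together with natural
  homomorphisms $p_G\colon G\to\HH(G)$.  A \emph{morphism} of
  I-functors is a natural transformation of their restrictions to
  $\GG^R$ which is compatible with the maps $p_G$.

  Call an I-functor \emph{invariant} if it sends the members of
  $\Omega^R$ to isomorphisms.  A \emph{container} of $\HH$ is an
  injective morphism from $\HH$ to an invariant I-functor.  It is
  \emph{universal} if every container factors through it by a unique
  injective morphism.
\end{definition}

Let $D_R$ be the set of positive integers invertible in $R$.  Consider
a system of equations
\[
x_i^e=w_i(x_1,\ldots,x_m),\qquad i=1,\ldots,m,
\]
where the $w_i$ are words in the unknowns and in elements of a group
$A$.  It is \emph{$R$-nullhomologous} if $e\in D_R$ and every unknown
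has exponent sum zero in every $w_i$.  The group $A$ is
\emph{$R$-closed} if each such system has exactly one solution in $A$.
We use the following results.

\begin{theorem}[{\cite[Theorems 5.2 and 6.1, Propositions 6.4 and 6.6]{Cha}}]
  \label{thm:closure}\leavevmode
  \begin{enumerate}
  \item Every group $G$ has a homomorphism $i_G\colon G\to\hat G$ to
    an $R$-closed group through which every homomorphism from $G$ to
    an $R$-closed group factors uniquely.
  \item If $\alpha\colon\pi\to G$ is in $\Omega^R$, then every
    homomorphism from $\pi$ to an $R$-closed group factors uniquely
    through $\alpha$, and $\hat\alpha\colon\hat\pi\to\hat G$ is an
    isomorphism.
  \item If $G$ is finitely presented, then $i_G$ is the limit of a
    sequence $G=P_0\to P_1\to\cdots$ in $\GG^R$.
  \end{enumerate}
\end{theorem}

For a closure sequence as in (3), write $\alpha_k\colon G\to P_k$ for
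the composition.  By (2) the limit map $P_k\to\hat G$ equals
$\hat\alpha_k^{-1}i_{P_k}$, so it is a closure of $P_k$.  It is
2-connected on $R$-homology, because homology commutes with direct
limits.

For any group $G$, let $\CC_G$ be the category whose objects are the
members $\alpha\colon G\to P$ of $\Omega^R$.  A morphism from $\alpha$
to $\alpha'\colon G\to P'$ is a homomorphism $\beta\colon P\to P'$ with
$\beta\alpha=\alpha'$.  Such a $\beta$ automatically lies in
$\Omega^R$.  The category $\CC_G$ is essentially small, and it may be
empty.  The next lemma is an instance of the calculus of
fractions~\cite{GZ}; pushouts are used for a related purpose
in~\cite{CH3}.

\begin{lemma}\label{lem:filtered}
  If $\CC_G$ is nonempty, then it is filtered.  If $G$ is finitely
  presented, then every closure sequence of $G$ is cofinal in $\CC_G$.
\end{lemma}

\begin{proof}
  Suppose that $\pi\to P$ is in $\Omega^R$ and that $\pi\to Q$ is a
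  homomorphism to a finitely presented group.  We claim that the map
  from $Q$ to the pushout $Q'$ is in $\Omega^R$.  The group $Q'$ is
  finitely presented since $\pi$ is finitely generated.  It is the
  fundamental group of the homotopy pushout $X$ of
  $K(P,1)\leftarrow K(\pi,1)\to K(Q,1)$.  By excision,
  $H_j(X,K(Q,1);R)=H_j(P,\pi;R)=0$ for $j\le2$.  Since $X\to K(Q',1)$
  is 2-connected on $R$-homology, the claim follows.

  Consequently any two objects of $\CC_G$ map to a third, their
  pushout.  Let $\beta,\beta'\colon P\to P'$ be parallel morphisms,
  and let $S$ be the pushout of two copies of $G\to P$.  The folding
  map $S\to P$ is a left inverse of a map $P\to S$ in $\Omega^R$, so
  it is in $\Omega^R$.  Pushing it out along
  $(\beta,\beta')\colon S\to P'$ gives a member $P'\to P''$ of
  $\Omega^R$ which equalizes $\beta$ and $\beta'$.  So $\CC_G$ is
  filtered.

  Now let $G$ be finitely presented.  For each object $G\to P$ there
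  is a unique homomorphism $P\to\hat G$ under $G$, by
  Theorem~\ref{thm:closure}(2).  As $P$ and $G$ are finitely
  presented, it lifts to a homomorphism $P\to P_k$ under $G$ for some
  $k$, and any two lifts agree in a later term.  This is cofinality.
\end{proof}

The following is a precise form of Theorem~\ref{thm:intro-existence}.
Its universal property also allows morphisms which are not injective.

\begin{theorem}\label{thm:existence}
  Every I-functor $\HH$ has a container $\tau\colon\HH\to\hat\HH$ with
  the following properties.
  \begin{enumerate}
  \item For every morphism $\sigma\colon\HH\to\FF$ to an invariant
    I-functor, there is a unique morphism
    $\hat\sigma\colon\hat\HH\to\FF$ with $\hat\sigma\tau=\sigma$.  If
    $\sigma$ is injective, then so is $\hat\sigma$.  In particular
    $\hat\HH$ is universal.
  \item If $\{P_k\}$ is a closure sequence of $G$, then
    $\hat\HH(G)=\varinjlim\HH(P_k)$.
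  \item A container $\sigma\colon\HH\to\FF$ is universal if and only
    if, for each finitely presented $G$, the group $\FF(G)$ is the
    union of the subgroups
    $\FF(\alpha_k)^{-1}\sigma_{P_k}(\HH(P_k))$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\CC_G$ is empty, put $\hat\HH(G)=\HH(G)$ and $\tau_G=\id$.
  Otherwise put
  \[
  \hat\HH(G)=\varinjlim_{(G\to P)\in\CC_G}\HH(P),
  \]
  and let $\iota_\alpha\colon\HH(P)\to\hat\HH(G)$ be the structure map
  of the object $\alpha$.  This is a filtered limit of injections.  So
  each $\iota_\alpha$ is injective, and $\hat\HH(G)$ is the directed
  union of their images.  The injection
  $\tau_G=\iota_\alpha\HH(\alpha)$ is independent of $\alpha$, because
  any two objects map to a third.  In both cases we equip
  $\hat\HH(G)$ with the map $\tau_Gp_G$.

  Let $f\colon\pi\to G$ be a morphism in $\WW$.  If one of $\CC_\pi$
  and $\CC_G$ is empty, then $f$ is an isomorphism and both are empty;
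  put $\hat\HH(f)=\HH(f)$.  Otherwise define
  $f^\sharp\colon\hat\HH(G)\to\hat\HH(\pi)$ by
  $f^\sharp\iota_\alpha=\iota_{\alpha f}$.  It is injective because
  each $\iota_{\alpha f}$ is.  It is surjective because every object
  of $\CC_\pi$ maps to one of the form $\alpha f$.  The last assertion
  is clear when $f$ is an isomorphism, and when $f\in\Omega^R$ it
  follows by mapping the given object and $f$ to a common object.  Put
  $\hat\HH(f)=(f^\sharp)^{-1}$.  Since
  $(gf)^\sharp=f^\sharp g^\sharp$, this defines a functor.  The
  equation
  \[
  f^\sharp\tau_G\HH(f)=\iota_{\alpha f}\HH(\alpha f)=\tau_\pi
  \]
  shows that $\tau$ is natural.  Thus $\tau$ is a container.

  To prove (1), let $G$ be finitely presented.  For
  $\alpha\colon G\to P$ in $\CC_G$ we have $\tau_P=\iota_{\id_P}$, and
  so $\iota_\alpha=\hat\HH(\alpha)^{-1}\tau_P$.  Hence a natural
  transformation $\hat\sigma$ with $\hat\sigma\tau=\sigma$ must
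  satisfy
  \begin{equation}\label{eq:sigma}
    \hat\sigma_G\iota_\alpha=\FF(\alpha)^{-1}\sigma_P .
  \end{equation}
  Conversely, by the naturality of $\sigma$, the right-hand sides are
  compatible with the morphisms of $\CC_G$.  So \eqref{eq:sigma}
  defines a homomorphism $\hat\sigma_G$, which is injective if every
  $\sigma_P$ is.  Taking $\alpha=\id$ gives
  $\hat\sigma_G\tau_G=\sigma_G$, and this implies compatibility with
  the maps from $G$.  For $f\colon\pi\to G$ in $\GG^R$,
  \[
  \hat\sigma_\pi f^\sharp\iota_\alpha=\FF(\alpha f)^{-1}\sigma_P
  =\FF(f)^{-1}\hat\sigma_G\iota_\alpha ,
  \]
  so $\hat\sigma$ is natural.

  Part (2) follows from cofinality.  By (2) and \eqref{eq:sigma}, the
  union in (3) is the image of $\hat\sigma_G$.  A container is
  universal exactly when every $\hat\sigma_G$ is an isomorphism, and
  (3) follows.
\end{proof}

\begin{remark}
  If $\HH$ commutes with limits, then
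  $\varinjlim\HH(P_k)=\HH(\hat G)$, and we recover
  \cite[Theorem~2.5]{Cha}.  The construction of $\hat\HH$ and the
  proof of (1) use no closures.  They apply unchanged to homology with
  coefficients in any commutative ring, such as $\Z/p$.
\end{remark}

Next we classify the I-functors whose values are quotient groups.  By
a \emph{characteristic family} we mean a choice of a normal subgroup
$\nu(A)$ in each $R$-closed group $A$ which is preserved by all
isomorphisms.  Given such a family, let $\HH_\nu(G)$ be the image of
$G$ in $\hat G/\nu(\hat G)$.

\begin{theorem}\label{thm:classification}
  For each characteristic family $\nu$, the functor $\HH_\nu$ is an
  I-functor with universal container $G\mapsto\hat G/\nu(\hat G)$.
  Conversely, let $\HH$ be an I-functor such that $p_G$ is surjective
  for all finitely presented $G$.  Then $\HH$ is isomorphic to some
  $\HH_\nu$, and $\nu(\hat G)$ is uniquely determined for all finitely
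  presented $G$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:closure}(2), $G\mapsto\hat G/\nu(\hat G)$ is an
  invariant I-functor, and $\HH_\nu$ is a subfunctor of it.  When $G$
  is finitely presented, each element of $\hat G$ comes from some
  $P_k$.  So Theorem~\ref{thm:existence}(3) gives the first assertion.

  For the converse, we claim that every isomorphism
  $\theta\colon\hat\pi\to\hat G$ between closures of finitely
  presented groups has the form $\hat\alpha_k^{-1}\hat\beta$ for some
  $\beta\colon\pi\to P_k$ in $\GG^R$.  The modules $H_2(P_k;R)$ are
  successive quotients of the Noetherian $R$-module $H_2(G;R)$.  So
  for large $k$ the map $P_k\to\hat G$ is bijective on both $H_1(-;R)$
  and $H_2(-;R)$.  Increasing $k$, we lift $\theta i_\pi$ to
  $\beta\colon\pi\to P_k$.  Since $\theta i_\pi$ is 2-connected on
  $R$-homology, so is $\beta$.  The maps $\hat\alpha_k^{-1}\hat\beta$
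  and $\theta$ agree after composition with $i_\pi$, so they are
  equal.

  For finitely presented $G$, Lemma~\ref{lem:filtered} identifies
  $\hat G$ with the limit of the groups $P$ over $\CC_G$.  Thus the
  maps $p_P$ induce a surjection $q_G\colon\hat G\to\hat\HH(G)$, which
  is natural on $\GG^R$ and satisfies $q_Gi_G=\tau_Gp_G$.  By
  naturality and the claim, every isomorphism $\hat\pi\to\hat G$
  carries $\Ker q_\pi$ onto $\Ker q_G$.  Hence we may define $\nu$ by
  $\nu(\hat G)=\Ker q_G$, with $\nu(A)=A$ for $R$-closed groups not
  isomorphic to such a $\hat G$.  As $\tau_G$ is injective,
  $\Ker p_G=i_G^{-1}\nu(\hat G)$, and so $\HH\cong\HH_\nu$.  Finally,
  for any $\nu$ with this property, $\nu(\hat G)$ is the union of the
  images of the groups $\Ker p_{P_k}$.  This proves uniqueness.
\end{proof}

\section{The universal container of the torsion-free derived quotient}
\label{sec:derived}

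We begin with notation.  Modules are left modules.  Suppose we are
given a homomorphism $\phi\colon G\to\Gamma$ and a ring homomorphism
$\Z\Gamma\to S$.  Let $I_G$ be the augmentation ideal of $\Z G$, and
put
\[
D(G;S)=S\otimes_{\Z G}I_G,\qquad dg=1\otimes(g-1).
\]
Then $d(gh)=dg+\phi(g)\,dh$, and $d$ is the universal derivation from
$G$ to an $S$-module.  The module $D(G;S)$ is generated by the
elements $dg_i$ for any generating set $\{g_i\}$ of $G$.  A
presentation of $G$ presents it by the matrix of Fox derivatives.  The
$S$-linear map $\partial\colon D(G;S)\to S$ given by
$\partial(dg)=\phi(g)-1$ has kernel $H_1(G;S)$.  If $\phi$ is onto
with kernel $N$, then $d$ identifies $N/[N,N]$ with $H_1(G;\Z\Gamma)$.
Define
\[
M(G;S)=\{(v,\gamma)\in D(G;S)\rtimes\Gamma\mid\partial v=\gamma-1\}.
\]
This is a subgroup, and $g\mapsto(dg,\phi(g))$ is a homomorphism from
$G$ to it, as in the classical Magnus embedding.

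If $\Gamma$ is PTFA, then $\Z\Gamma$ is a two-sided Ore domain, with
skew field of fractions $\KK\Gamma$.  The torsion-free derived series
is defined by $G\tf0=G$ and
\[
G\tf{n+1}=\{g\in G\tf n\mid dg=0\text{ in }D(G;\KK\HH_n(G))\},
\qquad\HH_n(G)=G/G\tf n,
\]
and $G\tf\omega$ is the intersection of the finite terms.  For finite
$n$ the group $\HH_n(G)$ is PTFA~\cite[Section~2]{CH1}.  Put
$r_n(G)=\dim H_1(G;\KK\HH_n(G))$.  Thus $r_0$ is the first Betti
number and $r_1$ is the rank of the Alexander module.

For any group $\Gamma$, let $\Sigma$ be the set of square matrices over
$\Z\Gamma$ whose augmentation is invertible over $R$.  The \emph{Cohn
localization} $\Z\Gamma\to\Lambda\Gamma$ is the initial ring
homomorphism under which these matrices become invertible~\cite{Co}.
If $\Gamma$ is PTFA, a theorem of Strebel says that a map of free
$\Z\Gamma$-modules is injective whenever its augmentation
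is~\cite{Str}.  So the matrices of $\Sigma$ are invertible over
$\KK\Gamma$, and we obtain a homomorphism $\Lambda\Gamma\to\KK\Gamma$.
If $\Gamma$ is abelian, Cramer's rule shows that $\Lambda\Gamma$ is the
ordinary localization at the elements whose augmentation is a unit
of~$R$.

Our computation rests on the next theorem and lemma, which are proved
in Section~\ref{sec:cohn}.

\begin{theorem}\label{thm:magnus}
  Let $\phi\colon G\to\Gamma$ be a homomorphism to an $R$-closed group
  whose extension $\hat\phi\colon\hat G\to\Gamma$ is surjective.  Put
  $\Lambda=\Lambda\Gamma$.
  \begin{enumerate}
  \item Every extension of $\Gamma$ by a $\Lambda$-module is
    $R$-closed.
  \item The map $D(G;\Lambda)\to D(\hat G;\Lambda)$ is an isomorphism.
    Hence the same holds with coefficients in any ring to which
    $\Lambda$ maps.
  \item Under this identification, $d$ maps $\Ker\hat\phi$ onto
    $H_1(G;\Lambda)$, and $x\mapsto(dx,\hat\phi(x))$ maps $\hat G$
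    onto $M(G;\Lambda)$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:generators}
  Suppose that $f\colon\pi\to G$ is surjective on $H_1(-;R)$ and that
  $h_1,\ldots,h_m$ generate $G$.  Then $(h_1,\ldots,h_m)$ solves an
  $R$-nullhomologous system with coefficients in $f(\pi)$, and
  $\hat f\colon\hat\pi\to\hat G$ is surjective.
\end{lemma}

Given a group $G$, define PTFA groups $\Gamma_n$ and homomorphisms
$\phi_n\colon G\to\Gamma_n$ as follows.  Let $\Gamma_0$ be trivial.
Writing $\Lambda_n=\Lambda\Gamma_n$ and $\KK_n=\KK\Gamma_n$, let
\[
\Gamma_{n+1}=\im\{M(G;\Lambda_n)\to D(G;\KK_n)\rtimes\Gamma_n\},
\qquad\phi_{n+1}(g)=(dg,\phi_n(g)).
\]
The kernel of the projection $\Gamma_{n+1}\to\Gamma_n$ is the
$\Lambda_n$-module
\[
N_n=\im\{H_1(G;\Lambda_n)\to H_1(G;\KK_n)\}.
\]
It is a torsion-free abelian group, so $\Gamma_{n+1}$ is PTFA and the
recursion continues.

\begin{theorem}\label{thm:computation}
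  Let $G$ be any group.
  \begin{enumerate}
  \item For finite $n$, the group $\Gamma_n$ is $R$-closed, $\phi_n$
    has kernel $G\tf n$, and $\hat\phi_n$ induces an isomorphism
    $\hat G/\hat G\tf n\cong\Gamma_n$.  Moreover
    $\hat G\tf n/\hat G\tf{n+1}\cong N_n$ and
    $r_n(G)=r_n(\hat G)=\dim H_1(G;\KK_n)$.
  \item If $G$ is finitely presented, then $\hat G/\hat G\tf\omega$ is
    the set of elements of $\varprojlim\Gamma_n$ which occur in
    solutions of $R$-nullhomologous systems with coefficients in $G$.
  \item For $n\le\omega$, the universal container of $\HH_n$ is
    $G\mapsto\hat G/\hat G\tf n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We prove the first sentence of (1) by induction; the case $n=0$ is
  trivial.  Assume it for $n$.  By Theorem~\ref{thm:magnus}(3), the
  map $\psi(x)=(dx,\hat\phi_n(x))$ sends $\hat G$ onto $\Gamma_{n+1}$.
  So $\Gamma_{n+1}$ is an extension of $\Gamma_n$ by $N_n$, and it is
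  $R$-closed by Theorem~\ref{thm:magnus}(1).  Since
  $\psi i_G=\phi_{n+1}$, we have $\psi=\hat\phi_{n+1}$.  By
  Theorem~\ref{thm:magnus}(2), its kernel consists of those
  $x\in\hat G\tf n$ with $dx=0$ in $D(\hat G;\KK_n)$.  This is
  $\hat G\tf{n+1}$.

  The group $Q=\HH_n(G)$ embeds in $\Gamma_n$, so $\KK Q$ embeds in
  $\KK_n$ and
  \[
  D(G;\KK_n)=\KK_n\otimes_{\KK Q}D(G;\KK Q).
  \]
  Thus $dg$ vanishes over $\KK_n$ if and only if it vanishes over
  $\KK Q$, which gives $\Ker\phi_{n+1}=G\tf{n+1}$.  This completes the
  induction.  The same extension of scalars, together with
  Theorem~\ref{thm:magnus}(2), gives the assertion on $r_n$.

  For (2), note that $\varprojlim\Gamma_n$ is $R$-closed, and that
  $\hat G\to\varprojlim\Gamma_n$ has kernel $\hat G\tf\omega$.  A
  system with coefficients in $G$ can be solved in $\hat G$, so its
  unique solution lies in the image of $\hat G$.  Conversely, an
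  element of this image comes from some $P_k$ in a closure sequence.
  Include its preimage in a finite generating set of $P_k$ and apply
  Lemma~\ref{lem:generators}.

  By (1), $i_G^{-1}(\hat G\tf n)=G\tf n$ for all $n\le\omega$.  So
  $\HH_n=\HH_\nu$ for $\nu(A)=A\tf n$, and (3) follows from
  Theorem~\ref{thm:classification}.
\end{proof}

Part (3) for $R=\Q$ is \cite[Corollary~3.1]{Cha}.  As an example of
(1), let $F$ be free on $t_1,\ldots,t_\mu$.  Then $\Gamma_1=R^\mu$,
and $\Gamma_{n+1}$ is the image in $\KK_n^\mu\rtimes\Gamma_n$ of
\[
\Big\{(v,\gamma)\in\Lambda_n^\mu\rtimes\Gamma_n\ \Big|\
\sum_iv_i(t_i-1)=\gamma-1\Big\}.
\]
We do not know whether $\Lambda_n\to\KK_n$ is injective here when
$n\ge2$.

\begin{remark}
  One can omit the skew fields altogether.  For an $R$-closed group
  $A$, put $A^{[0]}=A$ and let $A^{[n+1]}$ be the kernel of
  $d\colon A^{[n]}\to H_1(A;\Lambda(A/A^{[n]}))$.  Series of this kind
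  were introduced in~\cite{CO1}.  Put $V_0=1$ and
  $V_{n+1}=M(G;\Lambda V_n)$.  The first paragraph of the proof above,
  with $\Lambda V_n$ in place of $\KK_n$, gives
  \[
  \hat G/\hat G^{[n]}\cong V_n,\qquad
  \hat G^{[n]}/\hat G^{[n+1]}\cong H_1(G;\Lambda V_n).
  \]
  By Theorem~\ref{thm:classification}, $V_n$ is the universal
  container of $G\mapsto G/i_G^{-1}(\hat G^{[n]})$.
\end{remark}

For $R=\Q$, Cochran and Harvey constructed a container of $\HH_n$ by
setting $\tilde G_0=1$,
$\tilde G_{n+1}=H_1(G;\KK\tilde G_n)\rtimes\tilde G_n$ and
$\tilde G_\omega=\varprojlim\tilde G_n$; see \cite{CH1} and
\cite[Section~3]{Cha}.  Let
$\hat\sigma_n\colon\hat\HH_n(G)\to\tilde G_n$ be the canonical
injection.  Cha showed that $\hat\sigma_n$ is not onto for nonabelian
free groups when $n\ge2$.  We can now treat all finitely presented
groups.

\begin{theorem}\label{thm:comparison}
  Let $R=\Q$, let $G$ be finitely presented, and let
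  $2\le n\le\omega$.  Then $\hat\sigma_n$ is an isomorphism if and
  only if $r_1(G)=0$.
\end{theorem}

\begin{proof}
  By \cite[Proposition~3.3]{Cha}, $\hat\sigma_{m+1}$ is an isomorphism
  if and only if $\hat\sigma_m$ is an isomorphism and
  $H_1(\hat G;\Z\Gamma_m)\to H_1(\hat G;\KK_m)$ is onto.  By
  Theorem~\ref{thm:computation}, the last condition says that
  $N_m=H_1(G;\KK_m)$.  It holds for $m=0$ because
  $\Lambda_0=\KK_0=\Q$.

  If $r_1(G)=0$, then $\Gamma_2\cong\Gamma_1$, so the recursion
  repeats itself and $H_1(G;\KK_m)=0$ for all $m\ge1$.  Hence every
  $\hat\sigma_m$ is an isomorphism.  Both towers are constant from
  $m=1$ on, so $\hat\sigma_\omega$ is an isomorphism too.

  Suppose that $r_1(G)>0$.  Then $\Gamma_1\ne1$, since otherwise the
  equality $\Gamma_1=\Gamma_0$ would give $r_1(G)=r_0(G)=0$.  For
  $1\ne t\in\Gamma_1$, the element $t-1$ has augmentation zero, so it
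  is not a unit of $\Lambda_1$.  Thus $\Lambda_1$ is a proper subring
  of its field of fractions $\KK_1$.  The module $N_1$ lies in the
  image of $D(G;\Lambda_1)$ in $D(G;\KK_1)$, which is finitely
  generated over $\Lambda_1$.  Clearing denominators, we can choose a
  basis of $D(G;\KK_1)$ in which all elements of $N_1$ have
  coordinates in $\Lambda_1$.  So $N_1$ contains no nonzero
  $\KK_1$-subspace, and $N_1\ne H_1(G;\KK_1)$.  It follows that
  $\hat\sigma_n$ is not onto for $2\le n<\omega$.  The projection
  $\tilde G_\omega\to\tilde G_2$ is onto, and it carries
  $\hat\sigma_\omega$ to $\hat\sigma_2$ by the uniqueness in
  Theorem~\ref{thm:existence}(1).  So $\hat\sigma_\omega$ is not onto
  either.
\end{proof}

We return to arbitrary $R$.  The following isomorphism theorem needs
neither a condition on $H_2$ nor finite presentability.

\begin{theorem}\label{thm:rank}
  Let $f\colon\pi\to G$ be a homomorphism of finitely generated groups
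  which is surjective on $H_1(-;R)$, and let $n\le\omega$.  Then
  $\hat f$ induces isomorphisms
  $\hat\pi/\hat\pi\tf m\to\hat G/\hat G\tf m$ for all $m\le n$ if and
  only if $r_m(\pi)=r_m(G)$ for all $m<n$.
\end{theorem}

\begin{proof}
  The map $\hat f$ is onto by Lemma~\ref{lem:generators}.  Suppose
  that it induces an isomorphism at the finite stage $m$, and use this
  to identify the two skew fields with a single field $\KK$.  The map
  $D(\hat\pi;\KK)\to D(\hat G;\KK)$ is onto and commutes with
  $\partial$.  So its kernel $Z$ lies in $H_1(\hat\pi;\KK)$, and
  $\dim Z=r_m(\pi)-r_m(G)$ by Theorem~\ref{thm:computation}.  We have
  \[
  \hat f^{-1}(\hat G\tf{m+1})=\{x\in\hat\pi\tf m\mid dx\in Z\}.
  \]
  Since $H_1(\hat\pi;\KK)$ is the Ore localization of the
  abelianization of $\hat\pi\tf m$, every nonzero element of it has a
  nonzero multiple of the form $dx$ with $x\in\hat\pi\tf m$.  Hence
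  the displayed group equals $\hat\pi\tf{m+1}$ if and only if $Z=0$.
  The theorem follows by induction, and for $n=\omega$ by taking
  intersections.
\end{proof}

For instance, let $R=\Q$, let $\pi$ be finitely generated and $G$
finitely presented, and let $f$ be bijective on $H_1(-;\Q)$.  Suppose
that $H_2(G;\Q)$ is spanned by the images of $H_2(\pi;\Q)$ and
$H_2(G\tf n;\Q)$.  The Dwyer-type injectivity theorem
\cite[Theorem~2.1]{CH2} shows that $r_m(\pi)=r_m(G)$ for $m\le n$.  So
$\hat\HH_{n+1}$ extends that theorem to an isomorphism theorem as
well.

We end this section with the example announced after
Theorem~\ref{thm:intro-existence}.  The following lemma is essentially
due to Myasnikov and Romanovskiy \cite[Proposition~5.9]{MR}.

\begin{lemma}\label{lem:wreath}
  Let $G$ be finitely generated and let $Q=\HH_n(G)$ with $n$ finite.
  For some $r$ there is an embedding
  $\HH_{n+1}(G)\to(\Z Q)^r\rtimes Q$ which commutes with the
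  projections to~$Q$.
\end{lemma}

\begin{proof}
  By definition, $g\mapsto(dg,g)$ embeds $\HH_{n+1}(G)$ in
  $D(G;\KK Q)\rtimes Q$.  The elements $dg$ span a finitely generated
  $\Z Q$-submodule $L$ of $D(G;\KK Q)\cong(\KK Q)^r$.  Choose a common
  right denominator for the coordinates of its generators.  Right
  multiplication by this element embeds $L$ in $(\Z Q)^r$ as a left
  module.
\end{proof}

Let $\HH_\infty(G)=\varprojlim_{n<\omega}\HH_n(G)$.  An inverse limit
of injections is injective, so $\HH_\infty$ is an I-functor, and the
natural inclusions $\HH_\infty(G)\to\HH_\infty(\hat G)$ form a
container.

\begin{theorem}\label{thm:failure}
  Let $F$ be a free group of finite rank at least two, with closure
  sequence $\{P_k\}$.  Then
  $\varinjlim\HH_\infty(P_k)\to\HH_\infty(\hat F)$ is not surjective.
  Hence the container $G\mapsto\HH_\infty(\hat G)$ is not universal.
\end{theorem}

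\begin{proof}
  By Theorem~\ref{thm:computation} we may regard each $\HH_n(P_k)$ as
  a subgroup of $\Gamma_n=\HH_n(\hat F)$.  We claim that
  $N_n\not\subset\HH_{n+1}(P_k)$ for all $k$ and all $n\ge1$.

  The module $N_n$ is nonzero, since $F\tf n$ is the ordinary derived
  series of $F$ \cite[Section~2]{CH1}.  Let $t$ be a basis element of
  $F$.  The element $2t-1$ is a unit of $\Lambda_n$, so it acts
  bijectively on $N_n$.  On the other hand, by
  Lemma~\ref{lem:wreath}, $N_n\cap\HH_{n+1}(P_k)$ embeds in a free
  module over $\Z\HH_n(P_k)$.  This module is free over
  $\Z[t^{\pm1}]$, because $t$ has infinite order in $\HH_n(P_k)$.  So
  none of its nonzero elements is divisible by all powers of $2t-1$.
  The claim follows.

  By the claim, no fibre of $\Gamma_{n+1}\to\Gamma_n$ is contained in
  the subgroup $\HH_{n+1}(P_n)$ when $n\ge1$.  Starting with $y_1=1$,
  we can therefore choose successive lifts $y_{n+1}\in\Gamma_{n+1}$ of
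  $y_n$ with $y_{n+1}\notin\HH_{n+1}(P_n)$.  The element $(y_n)$ of
  $\HH_\infty(\hat F)$ lies in no $\HH_\infty(P_k)$.  Now apply
  Theorem~\ref{thm:existence}(3).
\end{proof}

\section{Nullhomologous equations and Cohn localization}
\label{sec:cohn}

In this section we prove Theorem~\ref{thm:magnus} and
Lemma~\ref{lem:generators}.  Fix a group $\Gamma$ and write
$\Lambda=\Lambda\Gamma$.  Call a $\Z\Gamma$-module $X$ \emph{local} if
each $m\times m$ matrix in $\Sigma$ acts bijectively on $X^m$.  Apply
the universal property of $\Lambda$ to the endomorphism ring of the
abelian group $X$.  It shows that $X$ is local if and only if its
module structure extends to $\Lambda$, and that the extension is
unique.  The ring $\Lambda$ is generated by $\Z\Gamma$ and the entries
of the inverses of matrices in $\Sigma$.  So a local
$\Z\Gamma$-submodule of a $\Lambda$-module is a $\Lambda$-submodule.
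The trivial module $R$ is local, and extensions of local modules are
local.

Our first lemma is due to Cha and Orr \cite[Theorem~A.2]{CO2}.  We
give a proof in terms of equations.

\begin{lemma}\label{lem:extension}
  Let $1\to X\to E\to\Gamma\to1$ be exact, with $\Gamma$ $R$-closed
  and $X$ a local module under conjugation.  Then $E$ is $R$-closed.
\end{lemma}

\begin{proof}
  Write an $R$-nullhomologous system over $E$ as $u_i=1$, where
  $u_i=x_i^ew_i^{-1}$.  Lift its unique solution in $\Gamma$ to a
  tuple $a=(a_j)$ in $E$.  Then $u_i(a)\in X$, and any solution in $E$
  has the form $(\xi_ja_j)$ with $\xi_j\in X$.  Moving the $\xi_j$ to
  the left, and writing $X$ additively, we find
  \[
  u_i(\xi_1a_1,\ldots,\xi_ma_m)=\sum_jB_{ij}\xi_j+u_i(a).
  \]
  Here $B_{ij}\in\Z\Gamma$ is the Fox derivative
  $\partial u_i/\partial x_j$ evaluated at the image of $a$.  Its
  augmentation is the exponent sum of $x_j$ in $u_i$, which is
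  $e\delta_{ij}$.  So $B\in\Sigma$, and there is exactly one solution.
\end{proof}

The second lemma takes the place of flatness.  It is a case of the
known vanishing of $\Tor_1$ for universal localizations; see \cite{Sch}
or the introduction of~\cite{Vo}.

\begin{lemma}\label{lem:tor}
  The map $\partial\colon D(\Gamma;\Lambda)\to\Lambda$ is injective.
\end{lemma}

\begin{proof}
  Put $X=D(\Gamma;\Lambda)$.  It is an $R$-module since
  $D_R\subset\Sigma$.  Let $\Gamma$ act on $Y=X\oplus R$ by
  $\gamma(x,r)=(\gamma x+r\,d\gamma,r)$.  Being an extension of local
  modules, $Y$ is a $\Lambda$-module, and $X$ is a
  $\Lambda$-submodule.  The element $y=(0,1)$ satisfies
  $(\gamma-1)y=d\gamma$.  By linearity, $(\partial v)y=v$ for all
  $v\in X$.  So $\partial v=0$ implies $v=0$.
\end{proof}

The third lemma is close in spirit to Vogel's description of local
spaces \cite[Theorem~2]{Vo}.

\begin{lemma}\label{lem:divisible}
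  Let $A\to\Gamma$ be a surjection of $R$-closed groups with kernel
  $N$.  Then each $m\times m$ matrix $B\in\Sigma$ acts surjectively on
  $(N/[N,N])^m$.
\end{lemma}

\begin{proof}
  After multiplying $B$ on the right by an integer matrix, we may
  assume that $B=eI-T$, where $e\in D_R$ and $T$ has augmentation
  zero.  Write $T_{ij}$ as the image of $\sum_kc_{ijk}g_{ijk}$, with
  $g_{ijk}\in A$, $c_{ijk}\in\Z$ and $\sum_kc_{ijk}=0$.  Given
  $b_1,\ldots,b_m\in N$, the system
  \[
  x_i^e=b_i\prod_{j,k}g_{ijk}^{\vphantom{-1}}\,x_j^{c_{ijk}}\,g_{ijk}^{-1},
  \qquad i=1,\ldots,m,
  \]
  is $R$-nullhomologous, so it has a solution $a=(a_j)$ in $A$.  The
  image of the system in $\Gamma$ is solved both by the image of $a$
  and by the trivial tuple.  By uniqueness, $a_j\in N$ for all $j$.
  In $(N/[N,N])^m$ the system now reads $ea=b+Ta$, that is, $Ba=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnus}]
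  Part (1) is Lemma~\ref{lem:extension}.

  For (2), let $X$ be a $\Lambda$-module.  Derivations $G\to X$
  correspond to homomorphisms $G\to X\rtimes\Gamma$ lifting $\phi$.
  By (1) and Theorem~\ref{thm:closure}(1), each of these extends
  uniquely to $\hat G$, and the extension lifts $\hat\phi$.  So
  $D(G;\Lambda)\to D(\hat G;\Lambda)$ induces a bijection on
  $\Lambda$-linear maps into every $X$, and hence is an isomorphism.
  (For free groups, compare the Fox calculus on closures of Le~Dimet
  and Sakasai~\cite{LD,Sa}.)

  For (3), put $N=\Ker\hat\phi$.  The derivation $d$ induces a
  $\Z\Gamma$-linear map $N/[N,N]\to D(\hat G;\Lambda)$, with image
  $dN$.  The matrices of $\Sigma$ act surjectively on tuples from $dN$
  by Lemma~\ref{lem:divisible}.  They act injectively because $dN$
  lies in a $\Lambda$-module.  So $dN$ is local, and is therefore a
  $\Lambda$-submodule.  The quotient $D(\hat G;\Lambda)/dN$ is
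  universal for derivations which vanish on $N$, so it is
  $D(\Gamma;\Lambda)$.  By Lemma~\ref{lem:tor}, $\partial$ is
  injective on this quotient.  Hence
  \[
  dN=\Ker\partial=H_1(\hat G;\Lambda)=H_1(G;\Lambda).
  \]

  Finally, let $(v,\gamma)\in M(G;\Lambda)$, and choose $x\in\hat G$
  with $\hat\phi(x)=\gamma$.  Then $\partial(v-dx)=0$, so $v-dx=dy$
  for some $y\in N$.  The element $yx$ maps to $(v,\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generators}]
  We follow an argument in the proof of \cite[Theorem~5.2]{Cha}.  The
  cokernel of $H_1(\pi;\Z)\to H_1(G;\Z)$ is finitely generated and
  vanishes after tensoring with $R$, so some $e\in D_R$ annihilates
  it.  Thus $h_i^e=f(g_i)\,c_i(h_1,\ldots,h_m)$, where $g_i\in\pi$ and
  $c_i$ is a product of commutators.  This is the required system.

  Let $A$ be the image of $\hat f$.  An $R$-nullhomologous system over
  $A$ lifts to $\hat\pi$, so it has a solution in $A$, and this is its
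  only solution in $\hat G$.  Hence $A$ is $R$-closed and contains
  each $i_G(h_i)$.  The resulting map $G\to A$ extends to $\hat G$.
  By uniqueness, the composition $\hat G\to A\subset\hat G$ is the
  identity.  So $A=\hat G$.
\end{proof}

\section{The first infinite ordinal}\label{sec:omega}

Recall that $G^\Q_q$ consists of the elements of $G$ having a positive
power in the $q$th lower central subgroup.  We use the following
classical facts, in which $I$ is the augmentation ideal of $\Q G$.
\begin{enumerate}
\item[(a)] An element $g$ lies in $G^\Q_q$ if and only if
  $g-1\in I^q$.  If $G$ is residually torsion-free nilpotent, then
  $\bigcap_qI^q=0$ (Jennings and Hall; see~\cite{Pa}).
\item[(b)] The graded ring $\bigoplus_qI^q/I^{q+1}$ is the enveloping
  algebra of a rational Lie algebra~\cite{Qu}.  So it is a domain, and
  hence so is $\varprojlim\Q G/I^q$.
\item[(c)] A homomorphism $\pi\to G$ which is 2-connected on rational
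  homology induces injections $\pi/\pi^\Q_q\to G/G^\Q_q$
  \cite[Theorem~7.3]{St}.
\end{enumerate}

\begin{lemma}\label{lem:residual}
  If $G$ is finitely generated and $n$ is finite, then $\HH_n(G)$ is
  residually torsion-free nilpotent.
\end{lemma}

\begin{proof}
  This is clear for $n=0$.  Assume it for $Q=\HH_n(G)$, and let $I$ be
  the augmentation ideal of $\Q Q$.  By (a), the maps
  \[
  (\Z Q)^r\rtimes Q\to(\Q Q/I^q)^r\rtimes Q/Q^\Q_q
  \]
  are defined and separate points.  Their targets are torsion-free and
  nilpotent.  Now apply Lemma~\ref{lem:wreath}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-omega}]
  Let $G$ be finitely generated.  Lemma~\ref{lem:residual} gives
  $G^\Q_\omega\subset G\tf n$ for every finite $n$, and so
  $G^\Q_\omega\subset G\tf\omega$.

  Suppose that $H_2(G;\Q)=0$.  We show by induction that
  $G\tf n\subset G^\Q_{n+1}$, the case $n=0$ being trivial.  Put
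  $Q=\HH_n(G)$ and $S_q=\Q Q/I^q$, where $I$ is the augmentation ideal
  of $\Q Q$.  By Lemma~\ref{lem:residual}, (a) and (b), the ring
  $S=\varprojlim S_q$ is a domain containing $\Z Q$.

  Choose a homomorphism $F\to G$ from a free group of finite rank
  $\mu$ which is bijective on $H_1(-;\Q)$.  Then $H_j(G,F;\Q)=0$ for
  $j\le2$.  As $S_q$ has a finite filtration whose quotients are
  rational vector spaces with trivial action, $H_j(G,F;S_q)=0$ for
  $j\le2$ as well.  So $F\to G$ is bijective on $H_0(-;S_q)$ and
  $H_1(-;S_q)$.  The five lemma gives
  $D(G;S_q)\cong D(F;S_q)=S_q^\mu$, and therefore
  \[
  \varprojlim_qD(G;S_q)\cong S^\mu .
  \]

  Let $x\in G\tf{n+1}$.  Then $s\,dx=0$ in $D(G;\Z Q)$ for some
  nonzero $s\in\Z Q$.  Since $S$ is a domain, $dx$ vanishes in
  $S^\mu$, and in particular in $D(G;S_{n+1})$.  Let $J$ be the
  augmentation ideal of $\Q G$.  The inductive hypothesis and (a) give
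  $S_{n+1}=\Q G/J^{n+1}$.  So $g\mapsto g-1$ is a derivation from $G$
  to the $S_{n+1}$-module $J/J^{n+2}$, and it must vanish on $x$.  By
  (a), $x\in G^\Q_{n+2}$.  This completes the induction, and proves
  that $G\tf\omega=G^\Q_\omega$.

  Finally, suppose in addition that $G$ is finitely presented, and
  choose a closure sequence.  Each $P_k$ has $H_2(P_k;\Q)=0$.  The
  preimage of $\hat G\tf\omega$ in $P_k$ is $(P_k)\tf\omega$ by
  Theorem~\ref{thm:computation}.  The preimage of $\hat G^\Q_\omega$
  is $(P_k)^\Q_\omega$ by (c).  We have just shown that these
  subgroups coincide.  Since $\hat G$ is the union of the images of
  the $P_k$, we conclude that $\hat G\tf\omega=\hat G^\Q_\omega$.
  Theorem~\ref{thm:computation}(3) finishes the proof.
\end{proof}

\begin{remark}
  The hypothesis on $H_2$ cannot be omitted.  For the integral
  Heisenberg group, $G^\Q_\omega$ is trivial, while $r_1(G)=0$ and
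  $G\tf\omega$ is the centre.
\end{remark}

\end{document}
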